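\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{nrmk}[thm]{Remark}
\newtheorem{expl}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{rmks}{Remarks}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\la}{\mathcal{L}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\mm}{\mathfrak{m}}
\numberwithin{equation}{section}

\title[Multisummable generalized power series]{A direct proof of o-minimality and quantifier elimination for multisummable generalized power series}
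\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 03C64, 03C10; Secondary 30D60, 40C10}
\keywords{Multisummability, quasianalyticity, o-minimality, quantifier elimination}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Rolin, Servi and Speissegger that the real field with multisummable generalized power series is o-minimal and eliminates quantifiers once the reciprocal function is added. One Phragm\'en--Lindel\"of argument replaces iterated Borel--Laplace summation, and an induction on generators replaces the general theory of quasianalytic classes.
\end{abstract}

\maketitle

\section*{Introduction}

We reprove the main theorem of Rolin, Servi and Speissegger \cite{RSS} on the structure $\RR_{\G^*}$, which is generated by the multisums, in the positive real direction, of power series with real exponents.

The interest of this structure comes from two classical functions. Van den Dries and Speissegger built one o-minimal structure defining the Zeta function on $(1,\infty)$ and another defining the Gamma function on $(0,\infty)$ \cite{DS98,DS00}. In \cite{RSS}, the following theorem is combined with \cite[Theorem B]{DS00} to show that $(\RR_{\G^*},\exp)$ is an o-minimal structure defining both. The language $\la_{\G^*}$ is recalled in Section \ref{defs}.

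\begin{mainthm}
\begin{enumerate}
\item $\RR_{\G^*}$ is model complete, o-minimal and polynomially bounded, and its field of exponents is $\RR$.
\item $\RR_{\G^*}$ has quantifier elimination in the language $\la_{\G^*}\cup\{(\cdot)^{-1}\}$.
\end{enumerate}
\end{mainthm}

The original proof has two layers. The first develops logarithmic Borel and Laplace transforms, obtains quasianalyticity by induction on the levels of summability, and checks the axioms of Rolin and Servi \cite{RS} one kind of substitution at a time. The second consists of the main theorems of \cite{RS}. These rest on two monomialization algorithms, Gabrielov's theorem of the complement and the o-minimal preparation theorem. Gu\'enet's extension \cite{Gue} of \cite{RS} follows the same route.

We replace both layers. The domains on which the summands of a multisum are defined contain angles that do not depend on the levels. This reduces quasianalyticity to showing that one entire function is bounded (Section \ref{one}). It follows that every nonzero germ has a leading term (Section \ref{several}), and we never need the formal series of a germ. All substitutions come from one affine change of variables and from power series in a Banach algebra (Section \ref{subst}). In Section \ref{qe}, we show that a term has constant sign on each cut over a finitely generated substructure. This gives quantifier elimination and o-minimality together. We use only textbook analysis, linear algebra and model theory.

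Several ideas are borrowed. The description of multisums as sums of convergent series is Tougeron's \cite{Tou}, and the use of Banach algebras and of inclusions between domains follows \cite{Tou,DS00,RSS}. Proposition \ref{watson} is a uniqueness theorem in the tradition of Watson and Carlson; for summation methods that do not depend on levels, see Jurkat \cite{Jur}. The division of extensions into immediate ones and those that enlarge the value group is as in \cite{DMM}. Model-theoretic proofs of quantifier elimination for smooth quasianalytic classes were given by Rambaud \cite{Ram}, who also announced an extension to functions singular on the boundary \cite{Ram2}, and by Nowak \cite{Now}. Lemma \ref{immediate} is the classical lowering of order by a Tschirnhausen transformation, as in \cite{BM,Now}. Lemma \ref{best} is the counterpart of Nowak's theorem on an active infinitesimal, proved here by integrating a derivative. Lemma \ref{base} is close to the monomialization lemma of \cite{RSS2}.

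\begin{rmks}
(1) We work with slightly larger algebras of germs than \cite{RSS} does, because the original ones need not be closed under translation (Example \ref{frozen}). The additional germs are given by terms, so the structure and its language are unchanged.

(2) We do not recover the Borel--Laplace summation formula of \cite{RSS}, which the Main Theorem does not require.
\end{rmks}

\section{Quasianalyticity in one variable}\label{one}

Throughout, $\ell_p:=\log(1+p)$ for $p\in\NN=\{0,1,\dots\}$. Given $\theta>\pi/2$ and $\kappa>0$, consider the following union of an angle and a half-plane:
$$D_p:=\{\xi\in\CC:\ \ell_p|\im\xi|\le-\theta\re\xi\}\cup\{\xi\in\CC:\ \re\xi\le-\kappa\ell_p\}.$$

\begin{prop}[Quasianalyticity]\label{watson}
Let $r>1$, let $f_p$ be holomorphic near $D_p$ with $|f_p|\le r^{-p}$ on $D_p$, and put $f:=\sum_pf_p$ on $(-\infty,0]$. If $f(\xi)=O(e^{N\xi})$ as $\xi\to-\infty$, for every $N$, then $f=0$.
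\end{prop}

\begin{proof}
Write $s=\sigma+it$. The function
$$\Phi(s):=\int_{-\infty}^0f(\xi)e^{-s\xi}\,d\xi$$
is entire, is bounded on each half-plane $\sigma\le\sigma_0$, and tends to $0$ as $\sigma\to-\infty$. We show that $\Phi$ is bounded. Then $\Phi=0$ by Liouville's theorem, and $f=0$ by injectivity of the Fourier transform.

Let $\Gamma_p$ be the path that rises vertically from $-\kappa\ell_p-i\infty$ to $-\kappa(\ell_p+i\theta)$ and then goes straight to $0$. The region between $\Gamma_p$ and $(-\infty,0]$ lies in $D_p$. If $\sigma<0<t$, then $e^{-s\xi}$ decays exponentially there, so $f_p(\xi)e^{-s\xi}$ has the same integral along both paths. For every $s$ with $t>0$,
$$\Big|\int_{\Gamma_p}f_p(\xi)e^{-s\xi}\,d\xi\Big|\le r^{-p}\Big(\frac1t+\kappa(\ell_p+\theta)\Big)\max\big\{1,e^{\kappa(\sigma\ell_p-\theta t)}\big\}.$$
The sum of these integrals thus converges locally uniformly for $t>0$, and it equals $\Phi$ by analytic continuation. The case $t<0$ is symmetric. With $C:=2\kappa/\log r$, we have $(1+p)^{\kappa\sigma}\le(C\sigma)^{\kappa\sigma}r^{(1+p)/2}$ for $\sigma>0$. Summing over $p$ gives a constant $C'$ such that
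\begin{equation}\label{bound}
|\Phi(s)|\le C'\Big(1+\frac1{|t|}\Big)\max\big\{1,e^{\kappa(\sigma\log(C\sigma)-\theta|t|)}\big\}\qquad(\sigma\ge1,\ t\ne0).
\end{equation}

Hence, for large $\sigma_0$, the function $\Phi$ is bounded outside
$$U:=\{s:\ \sigma>\sigma_0,\ \theta|t|<\sigma\log(C\sigma)\}.$$
In $U$ we have $\log|\Phi(s)|\le C''\sigma\log\sigma$. This follows from \eqref{bound} by averaging the subharmonic function $\log|\Phi|$ over the unit disk centered at $s$, since $\log|t|$ is locally integrable.

Choose $\beta$ with $1<\beta<2\theta/\pi$ and put $h(s):=\re\big(s(\log s)^\beta\big)$. As $s\to\infty$ in $U$, we have $\log|s|\sim\log\sigma$ and
\begin{align*}
h(s)&=(1+o(1))\,\sigma(\log|s|)^\beta-(\beta+o(1))\,t\arg(s)(\log|s|)^{\beta-1}\\
&\ge\Big(1-\frac{\beta\pi}{2\theta}-o(1)\Big)\sigma(\log\sigma)^\beta.
\end{align*}
So $h\ge0$ on $U$ if $\sigma_0$ is large, and for each $\epsilon>0$ the function $\log|\Phi|-\epsilon h$ tends to $-\infty$ as $s\to\infty$ in $U$. By the maximum principle, it is at most $\sup_{\partial U}\log|\Phi|$. Letting $\epsilon\to0$ shows that $\Phi$ is bounded on $U$.
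\end{proof}

\section{Generalized multisummable functions}\label{several}

\subsection{The algebras and the language}\label{defs}
Inequalities between tuples, and the operations $\re$, $|\im(\cdot)|$, $\log$ and $\exp$, are taken coordinatewise. A subset of $[0,\infty)^m$ is \textbf{natural} if each of its coordinate projections meets every bounded interval in a finite set.

Let $\tau=(K,R,r,\theta,\Delta)$, where $K\subseteq[0,\infty)^m\setminus\{0\}$ is finite, $R\in(0,\infty)^m$, $r>1$, $\theta>\pi/2$, and $\Delta\subseteq[0,\infty)^m$ is natural. Put $\rr:=\log R$ and define subsets of $\{w\in\CC^m:\re w<\rr\}$ by
\begin{align*}
H_p&:=\{w:\ k\cdot(\rr-\re w)>\ell_p\text{ for each }k\in K\},\\
S_p&:=\{w:\ k\cdot(\rr-\re w)>\ell_p\text{ or }k\cdot|\im w|<\theta,\text{ for each }k\in K\}.
\end{align*}
These open sets decrease with $p$. The set $S_p$ is connected: a ray in the direction $-(1,\dots,1)$ that starts in $S_p$ stays there and enters the convex set $H_p$. The intersection $S:=\bigcap_pS_p$ is open and contains all real $w<\rr$.

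Let $B_p$ be the real Banach space of holomorphic functions $f$ on $S_p$ that are given on $H_p$ by a series $\sum_{\alpha\in\Delta}a_\alpha e^{\alpha\cdot w}$ with real coefficients, and for which
$$\|f\|_p:=\max\Big\{\sup_{S_p}|f|,\ \sup_{w\in H_p}\sum_\alpha|a_\alpha e^{\alpha\cdot w}|\Big\}<\infty.$$
Let $\G_\tau$ consist of the functions $f=\sum_pf_p$ on $S$ with $f_p\in B_p$ and $\sum_p\|f_p\|_pr^p<\infty$. The norm $\|f\|$ is the infimum of the latter sums. For $\rho\in(0,\infty)^n$, let $\G_{\tau,\rho}$ consist of the functions
$$f=\sum_{\beta\in\NN^n}f_\beta(w)y^\beta\quad\text{with }f_\beta\in\G_\tau\text{ and }\|f\|:=\sum_\beta\|f_\beta\|\rho^\beta<\infty.$$
These are Banach spaces, as $\G_\tau$ is a quotient of a weighted $\ell^1$-sum of the $B_p$, and their norms dominate the supremum norm. If $\Delta$ is an additive monoid, then $\|fg\|_{p+q}\le\|f\|_p\|g\|_q$, so they are Banach algebras. We can always arrange this, since a natural set generates a natural monoid. Norms do not increase when we enlarge $K$ or $\Delta$, decrease $R$, $r$, $\theta$ or $\rho$, or add dummy variables.

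We also regard $f\in\G_{\tau,\rho}$ as a real analytic function of $x=e^w$ and $y$, for $0<x<R$ and $-\rho<y<\rho$. By Lemma \ref{division} below and induction on $m$, it extends continuously to $0\le x<R$.

The language $\la_{\G^*}$ is that of ordered rings, with a symbol for each $f\in\G_{\tau,\rho}$ such that all $R_i$ and $\rho_j$ exceed $1$. In $\RR_{\G^*}$, this symbol denotes $f$ on $[0,1)^m\times(-1,1)^n$ and $0$ elsewhere. A \textbf{term} is a term of $\la_{\G^*}\cup\{(\cdot)^{-1}\}$, where $0^{-1}=0$. Every real constant is given by a term.

\begin{nrmk}
These are the definitions of \cite[Sections 2.3, 2.7 and 4]{RSS}, with an equivalent norm. The norm on series is written there with a single $k$. We read it as taken over the intersection $H_p$ for all nonzero $k\in K$, in agreement with the one-variable definition in that paper; our $K=\emptyset$ is its $K=\{0\}$. Complex coefficients are allowed there, but for real-valued $f$ one may replace $f_p(w)$ by its average with $\overline{f_p(\bar w)}$. The continuity of $f_p$ at $w_i=-\infty$, also required there, follows from the next proof.
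\end{nrmk}

\subsection{Monomial division}
Fix $\kappa>0$ such that $\kappa k_1\ge1$ for all $k\in K$ with $k_1>0$. By symmetry, the next lemma applies to each of the variables $x_i$.

\begin{lemma}\label{division}
Let $\epsilon>0$ be such that no $\alpha\in\Delta$ has $0<\alpha_1<\epsilon$. Obtain $\tau'$ from $\tau$ by replacing $r$ with any $r'\in(1,r)$, and $\Delta$ with $\{\alpha-(\epsilon,0,\dots,0):\alpha\in\Delta,\ \alpha_1>0\}$. Then each $f\in\G_{\tau,\rho}$ can be written as
$$f=c(x_2,\dots,x_m,y)+x_1^\epsilon g,$$
where $g\in\G_{\tau',\rho}$, and $c\in\G_{\tau'',\rho}$ for some $\tau''$ with radii $R_2,\dots,R_m$.
\end{lemma}

\begin{proof}
Write $w=(\xi,w')$. Let $S_p',H_p'\subseteq\CC^{m-1}$ be the domains defined by $R_2,\dots,R_m$ and those $k\in K$ with $k_1=0$. They are the projections of $S_p$ and $H_p$. Put $u:=\rr_1-\kappa\ell_p-1$. For $\re\xi<u+1$, we have $\{\xi\}\times S_p'\subseteq S_p$ and $\{\xi\}\times H_p'\subseteq H_p$. It suffices to decompose each $f\in B_p$ of norm $1$ so that
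$$\|c\|_p\le1\quad\text{and}\quad\|g\|_p\le(2+1/\epsilon)e^{-\epsilon u},$$
because the last bound grows only polynomially in $p$.

Let $\phi:=e^{-\epsilon\xi}\,\partial f/\partial\xi$. By Cauchy's inequality, $|\phi|\le e^{-\epsilon u}$ for $\re\xi=u$ and $w'\in S_p'$. If $w'\in H_p'$, the series of $f$ shows that $\phi(\cdot,w')$ is bounded on $\re\xi\le u$, so it is the Poisson integral of its boundary values. Both sides of this identity are holomorphic in $w'$, so it holds on the connected set $S_p'$. Therefore
$$|\partial f/\partial\xi|\le e^{\epsilon(\re\xi-u)}\qquad(\re\xi\le u,\ w'\in S_p').$$
Integrating, we see that $f$ has a uniform limit $c(w')$ as $\re\xi\to-\infty$, and that $g:=e^{-\epsilon\xi}(f-c)$ satisfies $|g|\le e^{-\epsilon u}/\epsilon$ where $\re\xi\le u$. On the rest of $S_p$, clearly $|g|\le2e^{-\epsilon u}$.

On $H_p$, the functions $c$ and $e^{\epsilon\xi}g$ are the subseries of $f$ with $\alpha_1=0$ and $\alpha_1>0$. The sum of the moduli of the terms of $g$ is at most $e^{-\epsilon u}$ where $\re\xi\ge u$. It increases with $\re\xi$, so the same bound holds on all of $H_p$.
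\end{proof}

\subsection{Germs and leading terms}

\begin{df}
Let $\A_{m,n}$ be the set of germs at the origin of $[0,\infty)^m\times\RR^n$ of the functions $(x,y)\mapsto f(x,a,y)$. Here $f\in\G_{\tau,\rho}$ has $m+l$ variables of the first kind, for some $l\ge0$, and $0<a<(R_{m+1},\dots,R_{m+l})$. We call $f$ a \textbf{representative} of the germ and say that these $l$ variables are \textbf{frozen} at $a$.
\end{df}

Juxtaposing frozen variables, we can represent finitely many germs in one Banach algebra and with one $a$. Thus $\A_{m,n}$ is an $\RR$-algebra. Note that $\A_{0,n}$ is the ring $\RR\{y\}$ of convergent power series.

\begin{prop}[Leading terms]\label{leading}
If $m\ge1$ and $G\in\A_{m,n}$ is nonzero, then
$$G=x_1^\gamma\big(G_0(x_2,\dots,x_m,y)+x_1^\epsilon G_1\big)$$
with $\gamma\ge0$, $\epsilon>0$, $G_1\in\A_{m,n}$ and $0\ne G_0\in\A_{m-1,n}$.
\end{prop}

\begin{proof}
Let $f\in\G_{\tau,\rho}$ represent $G$. Choose $0=\gamma_0<\gamma_1<\cdots\to\infty$ to include the first coordinates of all elements of $\Delta$. Repeated use of Lemma \ref{division} gives
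$$f=\sum_{j<N}c_jx_1^{\gamma_j}+x_1^{\gamma_N}g_N\qquad(N\in\NN),$$
with no change of radii. If some $c_j$ represents a nonzero germ, the first such $j$ gives the result.

Otherwise, once the frozen variables are set to $a$, every $c_j$ vanishes on its whole real box, by analyticity. Fix real values of $x_2,\dots,x_m>0$ and $y$ in this box, put $w':=\log(x_2,\dots,x_m,a)$, and write $f(\cdot,y)=\sum_pf_p$ in $\G_\tau$. Let $u<\rr_1$. We claim that
$$w:=(u+\xi,w')\in S_p\quad\text{for all }\xi\in D_p.$$
Indeed, let $k\in K$ be such that $k\cdot|\im w|=k_1|\im\xi|\ge\theta$. Both in the angle and in the half-plane that make up $D_p$, this forces $-k_1\re\xi\ge\ell_p$. Hence $k\cdot(\rr-\re w)>\ell_p$, as claimed.

Since each $g_N$ is bounded, Proposition \ref{watson} applies to a constant multiple of $\sum_pf_p(u+\xi,w')$. So this sum vanishes at $\xi=0$. Thus $G=0$, a contradiction.
\end{proof}

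The following example, which is not used later, explains the frozen variables.

\begin{expl}\label{frozen}
Choose real polynomials $P_p$, bounded by $1$ on the unit disk, whose coefficients have absolute sum $(1+p)^{p^2}$. Suitable multiples of Rudin--Shapiro polynomials will do. Let $d_p>\deg P_p$. Then
$$f:=\sum_p2^{-p}x_2^{p^2}x_1^pP_p\big(x_1^{1/d_p}\big)$$
belongs to $\G_\tau$ with $K=\{(0,1)\}$, $R=(1,1)$ and $r=3/2$. For $0<a<1$, the coefficients of $f(x_1,a)$ with exponents in $[p,p+1)$ have absolute sum $2^{-p}(a(1+p))^{p^2}$. For an element of a one-variable algebra $\G_{\tau'}$, the definition of the norm bounds this sum by $e^{O(p\log p)}$. So $f(x_1,a)$ lies in no such algebra, and the statement on translations in \cite[Proposition 3.6]{RSS} needs an adjustment such as ours.
\end{expl}

\section{Substitutions and closure properties}\label{subst}

\begin{lemma}\label{affine}
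Let $A$ be an $m\times m'$ matrix with nonnegative entries and no zero row. Let $b\in\RR^m$ and $\rr'\in\RR^{m'}$ satisfy $A\rr'+b<\rr$. If $f\in\G_{\tau,\rho}$, then $f(Aw'+b+\eta,y)$ belongs to $\G_{\tau',(\rho',\rho)}$ as a function of $w'$ and $(\eta,y)$, for some $\rho'$ and some $\tau'$ with radii $e^{\rr'}$.
\end{lemma}

\begin{proof}
Fix $\theta'\in(\pi/2,\theta)$ and put $\tau':=(A^TK,e^{\rr'},r,\theta',A^T\Delta)$. Take $\delta>0$ so small that $A\rr'+b+(\delta,\dots,\delta)<\rr$ and $\delta\sum_ik_i<\theta-\theta'$ for all $k\in K$. If all $|\eta_i|\le\delta$ and $w=Aw'+b+\eta$, then
$$\rr-\re w>A(\rr'-\re w'),\qquad k\cdot|\im w|\le A^Tk\cdot|\im w'|+\theta-\theta'.$$
So $w'\mapsto w$ maps the sets $S_p$ and $H_p$ of $\tau'$ into those of $\tau$. It follows that, for $f_p\in B_p$, the coefficient of $\eta^\nu$ in $f_p(Aw'+b+\eta)$ has norm at most $\delta^{-|\nu|}\|f_p\|_p$. For the supremum, this is Cauchy's inequality. For the series, use $\alpha^\nu\delta^{|\nu|}/\nu!\le e^{\delta\sum\alpha_i}$. Now take $\rho':=(\delta/2,\dots,\delta/2)$ and sum over $p$, $\nu$ and the powers of $y$.
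\end{proof}

\begin{prop}[Closure properties]\label{closure}
Let $G\in\A_{m,n}$.
\begin{enumerate}
\item Let $U_i,\psi_j\in\A_{m',n'}$ with $U_i(0)>0$ and $\psi_j(0)=0$, and let $\gamma_i\in[0,\infty)^{m'}\setminus\{0\}$. Then $G(x^{\gamma_1}U_1,\dots,x^{\gamma_m}U_m,\psi)\in\A_{m',n'}$.
\item The germs $\partial G/\partial y_j$, $x_i\,\partial G/\partial x_i$ and $(G-G|_{y_j=0})/y_j$ belong to $\A_{m,n}$, and $G|_{x_i=0}\in\A_{m-1,n}$.
\item If $G(0)=0$ and $(\partial G/\partial y_n)(0)\ne0$, there is $\psi\in\A_{m,n-1}$ with $\psi(0)=0$ and $G(x,y_1,\dots,y_{n-1},\psi)=0$.
\item The germ $G$ is given by a term.
\item Let $f$ define a symbol of $\la_{\G^*}$, and let $(a,b)\in[0,1]^m\times[-1,1]^n$. Then the germ of $f(a+x,b+y)$ lies in $\A_{m',m+n-m'}$, the $m'$ variables of the first kind being the $x_i$ with $a_i=0$.
\end{enumerate}
\end{prop}

\begin{proof}
By \emph{shrinking} we mean decreasing $\rho$ and the radii of the variables that are not frozen. A germ $\psi$ with $\psi(0)=0$ has a representative whose norm tends to $0$ under shrinking. Indeed, Lemma \ref{division} gives $\psi=\psi(0,y)+\sum_ix_i^\epsilon\psi_i$, where $\psi(0,y)\in\RR\{y\}$ has no constant term, and $\|x_i^\epsilon\|\le R_i^\epsilon$.

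(1) First consider $G(x,\psi)$, with $x$ unchanged, and let $\sum f_\beta y^\beta\in\G_{\tau,\rho}$ represent $G$. Pass to one Banach algebra containing all $f_\beta$ and representatives of the $\psi_j$, and shrink it until $\|\psi_j\|<\rho_j$. Then $\sum f_\beta\psi^\beta$ converges in this algebra and represents $G(x,\psi)$.

In particular, $\log(U_i/U_i(0))\in\A_{m',n'}$. For the general case, apply Lemma \ref{affine} to the map $w_i=\gamma_i\cdot w'+\log U_i(0)+\eta_i$, extended by the identity on the frozen variables. Its hypothesis holds if we decrease the frozen radii slightly and take the other radii small. Then substitute $\log(U_i/U_i(0))$ for $\eta_i$ and $\psi$ for $y$.

(2) The statements about $y_j$ are standard for power series with coefficients in a Banach space. The germ $x_i\,\partial G/\partial x_i$ is the derivative of $G(\dots,x_ie^\eta,\dots)$ at $\eta=0$, so (1) applies. The last statement follows from Lemma \ref{division}.

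(3) After division by a constant, $G=y_n-\sum_{j\ge0}G_jy_n^j$, where $G_j\in\A_{m,n-1}$ and $G_0(0)=G_1(0)=0$. Represent the $G_j$ in one Banach algebra, and choose $\delta>0$ with $\sum_{j\ge2}j\|G_j\|\delta^{j-1}\le1/4$. By shrinking, arrange that $\|G_1\|\le1/4$ and $\|G_0\|\le\delta/2$. Then $\psi\mapsto\sum G_j\psi^j$ is a contraction of the closed ball of radius $\delta$. Its fixed point satisfies $|\psi(0)|\le|\psi(0)|/2$, so $\psi(0)=0$.

(4) Rescale the variables of a representative so that all radii exceed $1$ and the frozen values are less than $1$.

(5) Apply Lemma \ref{affine} with the identity matrix to obtain $f(xe^\eta,y)$, keeping the radii of $x$ greater than $1$. If $a_i=0$, put $\eta_i=0$. If $a_i>0$, freeze $x_i$ at $a_i$ and substitute $\log(1+x_i'/a_i)$ for $\eta_i$, where $x_i'$ is a new variable of the second kind. Finally, re-expand the power series in $y$ at $b$.
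\end{proof}

\section{Quantifier elimination and o-minimality}\label{qe}

From now on, we use only Propositions \ref{leading} and \ref{closure} and the fact that our germs are continuous, and analytic where $x>0$.

\subsection{Frames}
Let $M$ be a $(2^{\aleph_0})^+$-saturated elementary extension of $\RR$ with all its functions and relations, so that calculus applies to definable functions on $M$. Let $\mu$ be the set of infinitesimals of $M$. We write $a\prec b$, $a\preceq b$, $a\asymp b$ or $a\sim b$ if $a/b$ is, respectively, infinitesimal, finite, finite but not infinitesimal, or in $1+\mu$.

To treat all points of a cut at once, we work in the ring $M^\Omega$ of functions on a nonempty set $\Omega$, which contains $M$ as the constants. Terms and germs are evaluated pointwise. A relation such as $<$ or $\prec$ holds in $M^\Omega$ if it holds at every point.

\begin{df}
A \textbf{scale} is a finite-dimensional real subspace $\Lambda$ of the multiplicative group of positive elements of $M^\Omega$, in which every $\lambda\ne1$ satisfies $\lambda\prec1$ or $\lambda\succ1$. A \textbf{frame} is a pair $(\Lambda,Z)$, where $\Lambda$ is a scale and $Z$ is a set of at most $2^{\aleph_0}$ infinitesimals of $M^\Omega$.

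Given a frame, let $\R_n$ be the ring of all functions on $\Omega\times\mu^n$ of the form
$$F(Y)=G(\mm,z,Y),$$
where $\mm\in\Lambda^m$ is infinitesimal, $z\in Z^l$ and $G\in\A_{m,l+n}$, for some $m$ and $l$. The \textbf{reduction} of $F$ is $\bar F:=G(0,0,Y)\in\RR\{Y\}$. It depends only on $F$, since its coefficients are the standard parts of the Taylor coefficients of $F$.

The frame is \textbf{regular} if, for all $n$, every nonzero $F\in\R_n$ equals $\lambda H$ for some $\lambda\in\Lambda$ and $H\in\R_n$ with $\bar H\ne0$.
\end{df}

By Proposition \ref{closure}(1), we may substitute infinitesimal elements of $\R_{n'}$ for the variables of an element of $\R_n$, and this commutes with reduction.

\begin{lemma}\label{field}
If $(\Lambda,Z)$ is regular, then $L:=\{\lambda F:\lambda\in\Lambda,\ F\in\R_0\}$ is a field, each element of $L$ has constant sign on $\Omega$, and $\R_0$ is the set of finite elements of $L$. Moreover, $L$ is the set of values of terms at tuples from $\Lambda\cup Z$.
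\end{lemma}

We call $L$ the \textbf{field of the frame}.

\begin{proof}
If $\lambda'\preceq\lambda$ in $\Lambda$, then $\lambda'/\lambda\in\R_0$; so $L$ is a ring. By regularity, each nonzero element is $\lambda U$ with $U\in\R_0$ and $\bar U\in\RR^\times$. Such a $U$ is invertible in $\R_0$, by substitution in the geometric series. This proves the first sentence.

By Proposition \ref{closure}(4), all elements of $L$ are values of terms. It remains to see that $L$ is closed under each symbol $f$. A tuple from $L$ lies in the box of $f$ either at every point of $\Omega$ or at none. In the second case the value is $0$. In the first, Proposition \ref{closure}(5) at the standard part of the tuple expresses the value as a germ evaluated at infinitesimals of $L$. Its arguments of the first kind are $0$ or of the form $\lambda U$ with $\lambda\prec1$ and $\bar U>0$. So the value lies in $\R_0$, by Proposition \ref{closure}(1,2).
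\end{proof}

\begin{lemma}\label{base}
Every frame $(\Lambda,\emptyset)$ is regular.
\end{lemma}

\begin{proof}
A finite-dimensional ordered real vector space is lexicographically ordered. So $\Lambda$ has a basis of infinitesimals $s_1,\dots,s_d$ with $s_i\prec s_{i+1}^N$ for all $N$. Let $F=G(\mm,Y)$ be nonzero. Replacing each $s_i$ with $i<d$ by $s_i/s_{i+1}^N$ gives another such basis, in which $s_1^{\gamma_1}\cdots s_d^{\gamma_d}$ has $j$th exponent $\sum_{i\le j}\gamma_iN^{j-i}$. For an infinitesimal monomial the first nonzero $\gamma_i$ is positive, so these exponents are nonnegative for large $N$. We may therefore assume that $\mm=(s_1,\dots,s_d)$.

Now use induction on $d$, the case $d=0$ being trivial. Write $G=x_1^\gamma(G_0+x_1^\epsilon G_1)$ as in Proposition \ref{leading}. Applied to the nonzero germ $G_0$, the induction gives $G_0(s_2,\dots,s_d,Y)=\lambda H$, where $\bar H\ne0$ and $\lambda$ is a monomial in $s_2,\dots,s_d$. Then
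$$F=s_1^\gamma\lambda\big(H+(s_1^\epsilon/\lambda)G_1(\mm,Y)\big),$$
and the last factor has reduction $\bar H$ because $s_1^\epsilon/\lambda\prec1$.
\end{proof}

\subsection{Immediate elements}
Let $L$ be the field of a regular frame $(\Lambda,Z)$. Call $u\in M^\Omega$ \textbf{immediate} over $L$ if for each $c\in L$ there is $\delta\in L^\times$ with $u-c\sim\delta$. For such $u$, let $Z(u,L)$ be the set of infinitesimals of the form $a(u-c)$ with $a\in L^\times$ and $c\in L$. It contains $(u-c)/\delta-1$ for all $c$ and $\delta$ as above.

\begin{lemma}\label{immediate}
If $u$ is immediate over $L$, then $(\Lambda,Z\cup Z(u,L))$ is regular.
\end{lemma}

\begin{proof}
We keep the notation $\R_n$ for the rings of $(\Lambda,Z)$. Given two elements of $Z(u,L)$, one is an affine function of the other with coefficients in $\R_0$. So every function belonging to the new frame is $F(z,Y)$ for some $z\in Z(u,L)$ and $F(W,Y)\in\R_{1+n}$. If it is nonzero, we may assume by regularity that $\bar F\ne0$. Let $e$ be the largest integer such that $W^e$ divides $\bar F$. If $e=0$, then $F(z,Y)$ has nonzero reduction and we are done. We show how to lower $e$ if $e>0$.

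Choose $\beta$ such that $W^eY^\beta$ occurs in $\bar F$. By Proposition \ref{closure}(3), the coefficient of $Y^\beta$ in $\partial^{e-1}F/\partial W^{e-1}$ vanishes at some infinitesimal $c\in\R_0$. By Proposition \ref{closure}(2), we can expand
$$F(c+V,Y)=\sum_{j\le e}F_j(Y)V^j+V^{e+1}F_*(V,Y)$$
with $F_j\in\R_n$ and $F_*\in\R_{1+n}$. The monomial $Y^\beta$ occurs in $\bar F_e$, and its coefficient in $F_{e-1}$ is zero.

Since $u$ is immediate, $z-c=\delta(1+z')$ for some infinitesimal $\delta\in L^\times$ and some $z'\in Z(u,L)$. By regularity, each nonzero $\delta^jF_j$ is an element of $\Lambda$ times a function with nonzero reduction. Let $\lambda$ be the largest of these elements of $\Lambda$. Then $\lambda\succeq\delta^e\succ\delta^{e+1}$, so
$$H(W,Y):=\lambda^{-1}F(c+\delta(1+W),Y)$$
belongs to $\R_{1+n}$, and $F(z,Y)=\lambda H(z',Y)$. Moreover,
$$\bar H=\sum_{j\le e}a_j(Y)(1+W)^j\ne0,\quad\text{where }a_j:=\overline{\delta^jF_j/\lambda}.$$
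Suppose that $W^e$ divides $\bar H$. Then $\bar H=a_eW^e$, so $a_e\ne0$ and $a_{e-1}=-ea_e$. But $Y^\beta$ occurs in $a_e$, which is a real multiple of $\bar F_e$, and does not occur in $a_{e-1}$. This contradiction shows that replacing $(F,z)$ by $(H,z')$ lowers $e$.
\end{proof}

\subsection{Enlarging the scale}
Call a frame $(\Lambda,Z)$ in $M$ \textbf{stable} if $(\Lambda',Z)$ is regular for every $\Omega$ and every scale $\Lambda'\supseteq\Lambda$ in $M^\Omega$. In this subsection, $(\Lambda,Z)$ is a stable frame with field $L$.

The \textbf{cut} of $v\in M\setminus L$ is the intersection $C$ of all intervals of $M$ that contain $v$ and have endpoints in $L\cup\{\pm\infty\}$. By saturation, a definable set containing $C$ contains one of these intervals. Suppose that $v>0$ and $v\not\asymp b$ for all $b\in L^\times$, and let $t$ be the identity function on $C$. Then $\Lambda t^\RR$ is a scale in $M^C$. Indeed, for $\gamma\ne0$, the element $\lambda v^\gamma$ is infinitesimal or infinite, and comparing $v$ with the real multiples of $\lambda^{-1/\gamma}$ decides which.

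\begin{lemma}\label{best}
Let $\Lambda'\supseteq\Lambda$ be a scale in $M^\Omega$, and let $L'$ be the field of $(\Lambda',Z)$. For each $h\in L'$, there is $c\in L$ such that $h-c\not\asymp b$ for all $b\in L^\times$.
\end{lemma}

\begin{proof}
Evaluation at a point of $\Omega$ embeds the ordered field $L'$ in $M$, so we may assume that $\Lambda'\subseteq M$. We may also enlarge the scale one dimension at a time. For if $c''$ works for $h$ over the field of an intermediate scale, and $c$ works for $c''$ over $L$, then $h-c$ is equal or asymptotic to one of $h-c''$ and $c''-c$. So let $\Lambda'=\Lambda v^\RR\ne\Lambda$, and let $C$ be the cut of $v$.

Assume that $h\ne0$, and write it as an element of $\Lambda'$ times a unit. If that element is not in $\Lambda$, take $c=0$. Otherwise we divide by it, so that $h=g(v)$ for a function
$$g(t)=G(\lambda_1t^{\gamma_1},\dots,\lambda_mt^{\gamma_m},z).$$
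Here $\lambda_i\in\Lambda$, $z$ is a tuple from $Z$, and all arguments of $G$ are infinitesimal for $t\in C$. Fix a closed real box on which $G$ is continuous and given by a term. By Proposition \ref{closure}(2), the function $tg'(t)$ on $C$ lies in the field of $(\Lambda t^\RR,Z)$. If it is zero, then $g$ is constant on an interval containing $v$ and a point of $L$, so $h\in L$ and we take $c=h$. Otherwise
$$tg'(t)\sim bt^\gamma\quad\text{on }C,\qquad\text{for some }b\in L^\times\text{ and }\gamma\in\RR.$$

We claim that $\gamma\ne0$. By saturation, there is an infinitesimal $\epsilon$ greater than all infinitesimals of $\Lambda'$. Then $[\epsilon v,v]\subseteq C$, and $\Lambda'\epsilon^\RR$ is a scale in which every infinite element exceeds a positive real power of $1/\epsilon$. If $\gamma=0$, integration gives
$$\big(g(\epsilon v)-g(v)\big)/b\sim\log\epsilon.$$
The left side lies in the field of $(\Lambda'\epsilon^\RR,Z)$, so $\log\epsilon\asymp\lambda$ for some $\lambda\in\Lambda'\epsilon^\RR$. This is impossible, as $|\log\epsilon|$ is infinite and smaller than all positive real powers of $1/\epsilon$.

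Replacing $v$ by $1/v$ if necessary, assume that $\gamma>0$. By saturation, there is $t_0\in L$ with $0\le t_0<v$ such that, on $(t_0,v]$, the arguments of $G$ stay in the box, $g$ is differentiable and $tg'(t)/(bt^\gamma)\in[1/2,2]$. As $t$ decreases to $t_0$, these bounded arguments have limits in $L$, even if $t_0=0$. Hence $c:=\lim_{t\to t_0^+}g(t)$ belongs to $L$. Since $t_0\prec v$, integration gives
$$h-c\asymp b(v^\gamma-t_0^\gamma)\asymp bv^\gamma,$$
so $c$ is as required.
\end{proof}

\begin{prop}\label{step}
Let $u\in M\setminus L$, with cut $C$. Then every one-variable term with parameters in $L$ has constant sign on $C$, and the substructure $L\langle u\rangle$ generated by $L$ and $u$ is the field of a stable frame.
\end{prop}

\begin{proof}
Let $\mathbf u$ be the identity function on $C$. For the first assertion it suffices, by Lemma \ref{field}, to find a regular frame in $M^C$ whose field contains $L$ and $\mathbf u$.\smallskip

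\noindent\textbf{Case 1:} $u$ is not immediate over $L$. As $\RR\subseteq L$, there is $c\in L$ such that $v:=|u-c|$ satisfies $v\not\asymp b$ for all $b\in L^\times$. The frame $(\Lambda|\mathbf u-c|^\RR,Z)$ gives the first assertion. The frame $(\Lambda v^\RR,Z)$ is stable by definition. Its field is $L\langle u\rangle$, because the language contains the reciprocal and the positive powers on $[0,1)$.\smallskip

\noindent\textbf{Case 2:} $u$ is immediate over $L$. A relation $u-c\sim\delta$ with $c,\delta\in L$ depends only on the cut of $u$. So $\mathbf u$ is immediate too, and Lemma \ref{immediate} gives the first assertion. By the same lemma, $(\Lambda,Z\cup Z(u,L))$ is regular, and its field is $L\langle u\rangle$. We show that it is stable.

Let $\Lambda'$ and $L'$ be as in Lemma \ref{best}. Given $h\in L'$, take $c\in L$ from that lemma and $\delta\in L^\times$ with $u-c\sim\delta$. Either $h-c\prec\delta$ and $u-h\sim\delta$, or $h-c\succ\delta$ and $u-h\sim c-h$. Thus $u$ is immediate over $L'$, and $(\Lambda',Z\cup Z(u,L'))$ is regular by Lemma \ref{immediate}.

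In both cases $\delta\preceq u-h$. So any $z=a(u-h)\in Z(u,L')$ can be written as $a\delta z'+b$, where $z':=(u-c)/\delta-1\in Z(u,L)$ and $a\delta,b\in L'$ are infinitesimal. Therefore $(\Lambda',Z\cup Z(u,L))$ has the same rings $\R_n$ as $(\Lambda',Z\cup Z(u,L'))$, and it is regular as well.
\end{proof}

\begin{proof}[Proof of Main Theorem]
By Lemma \ref{base}, the frame $(\{1\},\emptyset)$ is stable, and its field is $\RR$. By Proposition \ref{step} and induction, the substructure $L$ generated by any finite tuple $a$ from $M$ is the field of a stable frame.

Let $\varphi(x,y)$ be a quantifier-free formula, with $y$ a single variable. By Proposition \ref{step} and saturation, each $u\in M\setminus L$ lies in an interval with endpoints in $L\cup\{\pm\infty\}$ on which $\varphi(a,\cdot)$ has constant truth value. These intervals and the points of $L$ cover $M$, so by saturation finitely many of them do. Hence
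\begin{equation}\label{finite}
\begin{gathered}
\{u\in M:\varphi(a,u)\}\text{ is a finite union of points of $L$}\\
\text{and intervals with endpoints in }L\cup\{\pm\infty\}.
\end{gathered}
\end{equation}
If this set is nonempty, it thus meets $L$; that is, $\varphi(a,h(a))$ holds for some term $h$. Since $a$ was arbitrary, saturation gives finitely many terms $h_1,\dots,h_N$ such that
$$\exists y\,\varphi(x,y)\ \longleftrightarrow\ \bigvee_{i\le N}\varphi(x,h_i(x))$$
holds in $M$, and hence in $\RR$. This proves part (2).

Model completeness in $\la_{\G^*}$ follows, because the graph of the reciprocal is quantifier-free definable in the language of rings. O-minimality follows from part (2) and \eqref{finite} with $L=\RR$. Applying the last equivalence to the graph of a definable function $g:\RR\to\RR$, and using o-minimality, we see that $g(t)$ is given by one term for all large $t$. On the cut of positive infinite elements, this term lies in the field of $(t^\RR,\emptyset)$. So $g$ is ultimately zero or asymptotic to $bt^\gamma$ with $b,\gamma\in\RR$, and the structure is polynomially bounded. Finally, all real powers are definable, so the field of exponents is $\RR$.
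\end{proof}

\end{document}
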